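\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ACFA}{\mathrm{ACFA}}
\newcommand{\Mix}{\mathrm{Mix}}
\newcommand{\ind}{\perp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cl}{cl}

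\title{Expansions of PAC fields with generic automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For many bounded PAC fields, adjoining an automorphism is known to give
a theory without a model companion. We show that a mild expansion always
removes the obstruction. Every perfect bounded PAC field, and in
particular every pseudofinite field, is the field sort of a
model-complete simple theory which has a generic automorphism and which,
apart from constants, induces no new parameter-free structure on the
field. The companion can have the strict order property. The main
algebraic input is a description of the difference field extensions
without elements of finite order: they are generated by mixing chains,
and along such chains commuting lifts exist uniformly in parameters. We
also show that pseudofinite fields of characteristic zero do not have
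the amalgamation property for automorphisms, which answers a question of
Chatzidakis and Pillay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $T$ be a model-complete theory, and let $T_\sigma$ be the theory of
its models with a distinguished automorphism. If $T_\sigma$ has a model
companion, the companion is denoted by $TA$ and $T$ is said to have a
\emph{generic automorphism}. The basic example is $\ACFA$ \cite{CH}. For
stable $T$, the existence of $TA$ was characterized by Baldwin and Shelah
\cite{BS}, and the completions of $TA$ are then simple \cite{CP}. For
unstable $T$, it has been conjectured that $TA$ never exists; see the
introduction of \cite{BK1}.

The known nonexistence theorems are of two kinds. Some survive every
expansion of the language: there is no $TA$ if $T$ has the strict order
property \cite{KS} or, by an observation of Kudaibergenov recorded in
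\cite{KS}, if $T$ does not eliminate $\exists^\infty$. The others depend
on constructing automorphisms of models of the particular theory. This is
the case for Kikyo's theorem on unstable $T$ such that $T_\sigma$ has
amalgamation \cite[Theorem~3.3]{Kikyo}, and for Hrushovski's argument
about two commuting automorphisms \cite[Section~1.11]{Survey}. Beyarslan
and Kowalski \cite{BK1} recently adapted the latter to $\ACFA$ and to
bounded PAC fields of characteristic zero which contain all roots of
unity and have a cyclic extension of prime degree. One would like to know
whether such a field is an obstruction of the first kind, as an infinite
linear order is. We show that it never is, as long as it is perfect and
bounded.

A field is \emph{PAC} if all absolutely irreducible varieties over it
have rational points, and \emph{bounded} if its absolute Galois group has
finitely many open subgroups of each index. Pseudofinite fields are
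perfect, bounded and PAC.

\begin{theorem}[PACA after an expansion]\label{thm:main}
Let $F$ be a perfect bounded PAC field of any characteristic. There is a
complete, model-complete, simple, many-sorted theory $T$, with a field
sort $K$ and constants for the elements of $F$, such that:
\begin{enumerate}
\item the field sort of every model of $T$ is an elementary extension of
$F$, and every subset of $K^n$ definable in $T$ without parameters is
definable in the language of rings with parameters from $F$;
\item $T_\sigma$ has a model companion.
\end{enumerate}
\end{theorem}

A PAC field with a simple theory is bounded \cite{Ch}. So a perfect PAC
field is interpretable in a simple theory with a generic automorphism if
and only if it is bounded. If $F$ is not algebraically closed, then it
has the independence property \cite{Duret}. Hence the conjecture above
fails, and it is not rescued by assuming that the instability comes from
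a pseudofinite field.

The companion need not inherit any of the tameness of $T$, in contrast
with the stable case. Call a field $K\supseteq F$ \emph{full} if it is
perfect and the restriction map $\Gal(K)\to\Gal(F)$ is an isomorphism.

\begin{theorem}[No tameness]\label{thm:wild}
The theory $T$ of Theorem~\ref{thm:main} can be chosen so that, for every
automorphism $\sigma$ of a full field over $F$, the fixed field of some
model of $TA$ is an elementary extension of the fixed field of $\sigma$.
In particular, there is a simple theory $T$ such that $TA$ exists and has
a completion with the strict order property.
\end{theorem}

Our last result concerns the pure field. A theory has the
\emph{amalgamation property for automorphisms} (PAPA) if its models with
an automorphism can be amalgamated along elementary equivariant
embeddings. Chatzidakis and Pillay asked whether pseudofinite fields have
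PAPA \cite[end of Section~3]{CP}; the question is recalled in \cite{KS}
and \cite{BK1}. Some PAC fields do have PAPA \cite{BK2}.

\begin{theorem}[No PAPA]\label{thm:papa}
Let $F$ be a bounded PAC field of characteristic zero. Suppose that, for
some prime $\ell$, it contains a primitive $\ell$-th root of unity and an
element which is not an $\ell$-th power. Then $\Th(F)$ does not have
PAPA, whether or not the elements of $F$ are named. This applies to all
pseudofinite fields of characteristic zero.
\end{theorem}

Several ingredients come from earlier work. Infinite ordered products in
Galois groups, and the use of projectivity to pass from commuting lifts
to a field with the right Galois group, are taken from \cite{BK1}.
Lemma~\ref{lem:structure} is in the spirit of the theory of cores and of
Babbitt's decomposition \cite{Levin}. Generic predicates go back to
\cite{CP}, and generic colourings subject to local constraints were used
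for other purposes in \cite{CHK,Chernikov}.

Section~\ref{sec:tools} fixes the conventions and the algebraic tools,
and Section~\ref{sec:strategy} explains the strategy. Difference field
extensions are studied in Section~\ref{sec:mixing}, and the expansions in
Section~\ref{sec:marked}. Theorems~\ref{thm:main} and~\ref{thm:wild} are
proved in Section~\ref{sec:companion}, and Theorem~\ref{thm:papa} in
Section~\ref{sec:papa}.

\medskip
\noindent\textbf{Use of AI.} The arguments and the text of this paper
were produced by an AI system.

\section{Conventions and algebraic tools}\label{sec:tools}

\subsection{Preliminaries from field theory}

We fix a perfect bounded PAC field $F$ and put $\Gamma=\Gal(F)$. This
group is projective \cite[Theorem~11.6.2]{FJ}. All fields are perfect and
contain $F$, and $K(X)$ denotes the \emph{perfect closure} of the field
generated by $X$ over $K$. With this convention, an extension is regular
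exactly when the smaller field is relatively algebraically closed in the
larger one. We write $\ind$ for algebraic independence and $\dim$ for
transcendence degree. The automorphisms $\sigma,\tau$ always fix $F$
pointwise. The language $L_\sigma$ contains a symbol for $\sigma^{-1}$,
which does not affect the existence of a model companion.

A field $K$ is full if and only if $K^{\alg}=K\otimes_FF^{\alg}$. We use
the following standard facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The full fields are the models of an inductive theory $U_0$ in the
language $L_0$ of rings with constants for $F$. Indeed, one says that $F$
is relatively algebraically closed in $K$, and that each polynomial of
degree $n$ splits in $K\otimes_FF_n$, where $F_n$ is the (finite)
compositum of the extensions of $F$ of degree at most $n$. Inclusions of
full fields are regular. A relatively algebraically closed subfield of a
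full field is full.
\item Every regular extension $K'$ of $F$ has a full algebraic extension,
namely the fixed field of a section of $\Gal(K')\to\Gamma$.
\item A full PAC field is an elementary extension of $F$
\cite[Corollary~20.3.4]{FJ}. The theory of $F$ is simple and its forking
independence is algebraic independence \cite{Hr,CP}.
\item (Galois descent.) If $k\subseteq L$ are full and
$k^{\alg}\subseteq B\subseteq L^{\alg}$ is a field stable under
$\Gal(L)$, then $B$ is spanned over $k^{\alg}$ by $B\cap L$.
\item In a constructible family of constructible sets, dimension and
absolute irreducibility are constructible conditions on the parameters
\cite[Section~9.7]{EGA}.
\end{enumerate}

An automorphism $\sigma$ of a full field $K$ extends to the automorphism
$\bar\sigma=\sigma\otimes\mathrm{id}$ of $K^{\alg}$, which commutes with
$\Gal(K)$.

\subsection{Some algebraic results}

The first lemma is well known; compare \cite[Section~1]{CH}.

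\begin{lemma}\label{lem:glue}
Let $B_1,B_2,B_3$ be algebraically closed subfields of some field, each
containing the algebraically closed field $A$.
\begin{enumerate}
\item If $B_1\ind_AB_2$, then automorphisms of $B_1$ and $B_2$ which
restrict to the same automorphism of $A$ have a common extension to
$(B_1B_2)^{\alg}$.
\item If $B_1,B_2,B_3$ are independent over $A$, then an automorphism of
$(B_1B_3)^{\alg}$ which is trivial on $B_1$ and $B_3$ extends to an
automorphism of $(B_1B_2B_3)^{\alg}$ which is trivial on
$(B_1B_2)^{\alg}$ and $(B_2B_3)^{\alg}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is linear disjointness. For (ii), by Galois theory it suffices
to show that an element $\xi\in(B_1B_3)^{\alg}$ lying in
$(B_1B_2)^{\alg}(B_2B_3)^{\alg}$ lies in $B_1B_3$. Write $\xi=f(p,p')$,
where $p$ is algebraic over $B_1(b)$ and $p'$ over $B_3(b)$ for a tuple
$b$ from $B_2$. The existence of such $p,p'$ is a formula in $b$ over
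$(B_1B_3)^{\alg}$. By independence this formula has a solution in $A$,
and for that solution $p\in B_1$ and $p'\in B_3$.
\end{proof}

Let $\alpha$ be a continuous automorphism of a profinite group $G$. Call
$g\in G$ \emph{contracted} if $\alpha^j(g)\to1$ as $j\to+\infty$. The
contracted elements form a subgroup. Part (i) below is an analogue of
Lang's theorem, and part (ii) is \cite[Lemma~2.4]{BK1}.

\begin{lemma}\label{lem:lang}
\begin{enumerate}
\item If the contracted elements are dense, then the map
$g\mapsto\alpha(g)^{-1}g$ is onto.
\item If $\alpha^j(g)\to1$ as $j\to\pm\infty$, then
$\lim_j\alpha^{-j}(g)\alpha^{-j+1}(g)\cdots\alpha^j(g)$ exists and is
fixed by $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $h$ is contracted, the products $\alpha^j(h)\cdots\alpha(h)h$
stabilize in every finite quotient. Their limit $g$ satisfies
$\alpha(g)h=g$. So the image of the map in (i) is dense, and it is
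compact. In (ii) the products converge for the same reason, and applying
$\alpha$ changes them only by end factors which tend to $1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $K'$ be a regular extension of $F$, and let $t$ be an automorphism of
$K'^{\alg}$ which preserves $K'$ and is trivial on $F^{\alg}$. Let $H$ be
the centralizer of $t$ in $\Gal(K')$, and let $\alpha$ be conjugation by
$t$.
\begin{enumerate}
\item If the contracted elements are dense in $G=\Gal(K'F^{\alg})$, then
$H$ maps onto $\Gamma$.
\item If a closed subgroup $H'$ of $H$ maps onto $\Gamma$, then its fixed
field is contained in a full $t$-invariant algebraic extension of $K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma\in\Gal(K')$. Then $\alpha(\gamma)\gamma^{-1}\in G$, so it
equals $\alpha(g)^{-1}g$ for some $g\in G$. Thus
$\alpha(g\gamma)=g\gamma$, which proves (i). For (ii), take the fixed
field of a section of $H'\to\Gamma$.
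\end{proof}

\begin{lemma}\label{lem:colour}
Let a group act on a graph of degree at most $d$, so that no vertex is
adjacent to a member of its own orbit. Then every invariant proper
partial colouring with $d+1$ colours extends to an invariant proper
colouring.
\end{lemma}

\begin{proof}
Each orbit is adjacent to at most $d$ other orbits, so the remaining
orbits can be coloured one at a time.
\end{proof}

\section{The marker argument}\label{sec:strategy}

The proofs in \cite{BK1} exhibit a system of difference equations which
has no solution at certain parameters of finite period, for reasons that
become more and more complicated, and which becomes solvable in the
limit. To obtain a model companion, we must supply reasons of bounded
complexity. They will come from two devices.

The first is colouring. Suppose that $\theta(y,y')$ defines a graph of
bounded degree and that the language contains a proper colouring of this
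graph. Automorphisms preserve colours, so $\theta(y,\sigma y)$ has no
solution. By Lemma~\ref{lem:colour}, the colouring imposes no condition
on the uncoloured structure.

The second device makes this obstruction depend on a parameter. We add a
sort of \emph{markers}, with a bijection $s$ and a labelling function
$a$. If $\sigma m=sm$ and $a(m)=b$, then $\sigma^jb=a(s^jm)$ for all $j$.
So the whole orbit of $b$ is visible from $m$ without using $\sigma$, and
a colouring of tuples containing $m$ can exclude solutions of an equation
over $b$.

It would not be enough to attach a marker to each unsolvable system,
since markers could then prevent one another from existing. Instead we
attach a sort of markers to every formula $\phi$, and read $m$ as
asserting $\phi(a(m))$. We colour only those configurations whose
assertions are provably contradictory. Three things have to be
established:
\begin{enumerate}[label=(\Alph*)]
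\item extensions without elements of finite order can be realized
uniformly in parameters, so that a contradiction is always caused by a
configuration of finite order (Proposition~\ref{prop:real});
\item such configurations are excluded by the colourings
(Claim~\ref{cl:one});
\item markers for all true formulas can be added without violating the
colourings (Claim~\ref{cl:two}).
\end{enumerate}
The colourings also constrain the powers of $\sigma$. For this reason all
three steps are carried out for all nonzero powers at once.

\section{Mixing extensions of difference fields}\label{sec:mixing}

In this section we prove the field-theoretic part of (A). Let
$(k,\sigma)\subseteq(L,\sigma)$ be difference fields, with $k$ full and
$L/k$ regular. A finite tuple $y$ from $L$ has \emph{finite order} over
$k$ if $k(y)^{\alg}=k(\sigma y)^{\alg}$. The extension is
\emph{aperiodic} if all such tuples lie in $k$.

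For a finite tuple $w$ from $L$ and $I\subseteq\Z$, put
\[
w_i=\sigma^i(w),\qquad w_I=(w_i)_{i\in I},\qquad A_I=k(w_I)^{\alg}.
\]
We call $w$ \emph{mixing of step $n$} over $k$ if
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item $A_{\le0}\ind_{A_0}A_{\ge0}$;
\item $A_0\ind_kA_n$;
\item the extension $k(w_{[0,n]})/k(w_0,w_n)$ is regular.
\end{enumerate}
These conditions are invariant under shifts. Conditions (M1) and (M2)
give $A_{\le0}\ind_kA_{\ge n}$, so $A_{\le-n}$, $A_0$, $A_{\ge n}$ are
independent over $k$.

\begin{lemma}\label{lem:structure}
If $L$ is full and $L/k$ is aperiodic, then every finite tuple $u$ from
$L$ is contained in a mixing tuple from $L$.
\end{lemma}

\begin{proof}
\emph{Condition} (M1). The numbers $\dim(u_r/k(u_{[0,r-1]}))$ do not
increase with $r$, so they are constant from some $r\ge1$ on. Put
$w=u_{[0,r-1]}$. Then $w_1\ind_{A_0}A_{\le0}$, and (M1) follows by
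shifting and induction.

\emph{Condition} (M2). By (M1), we have
$\dim(w_0/A_j)=\dim(w_0/A_{\ge j})$ for $j\ge0$. These numbers do not
decrease, so they are constant for $j\ge n$, say. The locus of $w_0$ over
$A_{\ge n}$ is therefore defined over each $A_j$ with $j\ge n$, and hence
over $Z=\bigcap_{j\ge n}A_j$. We have $\bar\sigma Z\supseteq Z$, and both
fields are algebraically closed of the same finite transcendence degree
over $k$. Thus $\bar\sigma Z=Z$. By (F4), $Z$ is algebraic over
$Z\cap L$, and a transcendence basis of $Z\cap L$ has finite order over
$k$. So $Z=k^{\alg}$, which gives (M2).

\emph{Enlarging $w$.} For $m\ge n$, let $\Delta_m$ be the group of
automorphisms of $A_\Z$ which fix $w_\Z$, $A_{\le-m}$ and $A_{\ge m}$
pointwise. Its fixed field in $A_0$ is
\[
B_m=A_0\cap\bigl(k(w_\Z)\,A_{\le-m}\,A_{\ge m}\bigr).
\]
Put $C=(A_{\le-n}A_{\ge n})^{\alg}$. The fields $A_0$ and $C(w_0)$ are
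linearly disjoint over $k^{\alg}(w_0)$. Moreover $B_n$ is contained in
$C(w_{[-n,n]})$, in which the relative algebraic closure of $C(w_0)$ has
finite degree. Hence $B_n$ is finite over $k^{\alg}(w_0)$. The fields
$B_m$ decrease, so we may fix $m$ for which $B_m$ is the fixed field in
$A_0$ of $\Delta=\bigcup_j\Delta_j$.

By (F4), $B_m=k^{\alg}(w')$ for a finite tuple $w'\supseteq w$ from $L$.
The group $\Delta$ is normalized by $\bar\sigma$, so it fixes $w'_\Z$.
Replacing $w$ by $w'$ therefore changes neither the fields $A_I$ nor the
group $\Delta_m$. After this replacement,
\begin{equation}\label{eq:onto}
\Delta_m\text{ restricts onto }\Gal\bigl(A_0/k^{\alg}(w_0)\bigr).
\end{equation}

\emph{Condition} (M3), \emph{with step $2m$.} Let $h$ be an automorphism
of $A_{\{-m,m\}}$ over $k(w_{-m},w_m)$. We must extend it to an
automorphism fixing $w_{[-m,m]}$. For this purpose we may compose $h$
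with automorphisms fixing $k(w_\Z)$. Using $\Gal(L)$, we make $h$ trivial
on $k^{\alg}$. The group $\bar\sigma^m\Delta_m\bar\sigma^{-m}$ is trivial
on $A_{\le0}$, so by \eqref{eq:onto} we can use it to make $h$ trivial on
$A_m$. In the same way we make $h$ trivial on $A_{-m}$ as well.

By Lemma~\ref{lem:glue}(ii), $h$ now extends to $A_{\{-m,0,m\}}$,
trivially on $A_{\{-m,0\}}$ and $A_{\{0,m\}}$. Condition (M1) gives
\[
A_{[-m,0]}\ind_{A_{\{-m,0\}}}A_{\{-m,0,m\}},\qquad
A_{[0,m]}\ind_{A_{\{0,m\}}}A_{[-m,0]\cup\{m\}}.
\]
Two applications of Lemma~\ref{lem:glue}(i) extend $h$ by the identity on
$A_{[-m,0]}$ and $A_{[0,m]}$. Since (M2) also holds for $2m$, the tuple
$w$ is mixing of step $2m$.
\end{proof}

Conversely, a mixing chain can always be placed in a full field.

\begin{lemma}\label{lem:full}
If $w$ is mixing over $(k,\sigma)$, then $k(w_\Z)$ has an algebraic
difference field extension which is full and aperiodic over $k$.
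\end{lemma}

\begin{proof}
Let $n$ be the step, and extend $\sigma$ to an automorphism $t$ of $A_\Z$
which is trivial on $F^{\alg}$. Let $g\in\Gal(k^{\alg}(w_\Z))$ and
$r\ge0$. By (M2), there is an automorphism of $A_{\{-r-n,-r\}}$ which is
trivial on $A_{-r-n}$ and agrees with $g$ on $A_{-r}$. By (M3), it
extends to $A_{[-r-n,-r]}$ so as to fix $w_{[-r-n,-r]}$. By (M1) and
Lemma~\ref{lem:glue}(i), it extends further to an automorphism $g'$ of
$A_\Z$ which is trivial on $A_{\le-r-n}$ and agrees with $g$ on
$A_{\ge-r}$.

This $g'$ fixes $k^{\alg}(w_\Z)$. It is contracted, because
$t^jg't^{-j}$ is trivial on $A_{\le j-r-n}$. As $r$ grows, $g'$ tends to
$g$. So Lemma~\ref{lem:lift} gives a full $t$-invariant algebraic
extension of $k(w_\Z)$.

A tuple of finite order in this extension lies in some $A_{[-r,r]}$. It
is interalgebraic over $k$ with its $j$-th shift, which is independent
from it for $j\ge2r+n$. So it is algebraic over $k$, and hence lies in
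$k$.
\end{proof}

\begin{corollary}\label{cor:pac}
Every full difference field has an aperiodic extension which is full and
PAC.
\end{corollary}

\begin{proof}
Given an absolutely irreducible affine variety $X$, take independent
generic points of the varieties $X^{\sigma^i}$ and let $\sigma$ shift
them. The generic point of $X$ is then mixing of step $1$. Apply
Lemma~\ref{lem:full} and iterate; aperiodicity is transitive and is
preserved in unions of chains.
\end{proof}

The point of conditions (M1)--(M3) is that they survive specialization.

\begin{lemma}\label{lem:special}
Let $w$ be mixing of step $n$ over $(k,\sigma)$, let $R\ge n$, and let
$\delta(w_{[0,R]},b)$ be a true quantifier-free $L_0$-formula with $b$ in
$k$. There are a tuple $e\supseteq b$ from $k$ and a quantifier-free
$L_{0,\sigma}$-formula $\chi$ true of $e$ with the following property.

Let $(K,\tau)$ be a full difference field, let $q\ne0$, and suppose that
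$(K,\tau^q)\models\chi(e^*)$. Then there are a full aperiodic extension
$(L^*,\tau)$ of $(K,\tau)$ and a tuple $w^*$ from $L^*$ such that, with
$w^*_i=\tau^{qi}(w^*)$:
\begin{enumerate}
\item $\delta(w^*_{[0,R]},b^*)$ holds, and each subtuple of $w^*_{[0,R]}$
has the same dimension over $K$ as the corresponding subtuple of
$w_{[0,R]}$ has over $k$;
\item $\tau^j(w^*)\ind_Kw^*$, unless $j=qi$ with $|i|<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $e$ so that the loci over $k$ of $w_0$, $(w_0,w_1)$ and
$w_{[0,R]}$ are members $X_e$, $V_e$, $W_e$ of families defined over the
prime field. They are absolutely irreducible. Let $\chi(z)$ say that
$W_z$ is absolutely irreducible and that its generic point
$(x_0,\dots,x_R)$ has the following properties:
\begin{itemize}
\item it satisfies $\delta$, and its subtuples have the dimensions
required in (i);
\item $x_i$ has locus $X_{\sigma^iz}$ for $i\le R$, and $(x_i,x_{i+1})$
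has locus $V_{\sigma^iz}$ for $i<R$;
\item the projection of the locus of $x_{[0,n]}$ to the coordinates
$(x_0,x_n)$ has absolutely irreducible generic fibre.
\end{itemize}
By (F5), this is a quantifier-free condition on
$z,\sigma z,\dots,\sigma^Rz$, and it holds for $e$.

Suppose that $(K,\tau^q)\models\chi(e^*)$. Replacing $\tau$ by
$\tau^{-1}$ if necessary, assume $q>0$. For a generic point of $W_{e^*}$,
the extensions $K(x_{[0,n]})/K(x_0,x_n)$ and $K(x_0,x_n)/K(x_0)$ are
regular. Hence so is $K(x_0,x_1)/K(x_0)$, and the same holds for all
conjugates of $V_{e^*}$ under powers of $\tau$.

It follows that there is a sequence $(v_j)_{j\in\Z}$, unique up to
isomorphism over $K$, such that $(v_j,v_{j+q})$ is generic in
$V_{\tau^je^*}$ and $v_{j+q}$ is independent from all earlier terms over
$K(v_j)$. It consists of $q$ independent chains and generates a regular
extension of $K$. By uniqueness, $\tau$ extends by $v_j\mapsto v_{j+1}$.
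The dimension conditions show that a generic point of $W_{e^*}$ has the
same independence property as one chain, so $(v_0,v_q,\dots,v_{Rq})$ is
such a point. Thus $w^*=v_0$ satisfies (i) and (ii), and it is mixing of
step $n$ for $\tau^q$.

Finally, an independent composite of regular extensions is regular. So
$(v_0,\dots,v_{q-1})$ is mixing of step $qn$ for $\tau$, and
Lemma~\ref{lem:full} provides $L^*$.
\end{proof}

\section{Marked fields}\label{sec:marked}

\subsection{Markers and colourings}

We consider chains of languages
$L_0\subseteq L_0'\subseteq L_1\subseteq L_1'\subseteq\cdots$ and of
inductive theories $U_0\subseteq U_0'\subseteq U_1\subseteq\cdots$ of the
following form. All sorts of a model are nonempty, and $K_M$ denotes the
field sort of $M$.

The language $L_n'$ adds to $L_n$ a set of sorts, whose elements are the
\emph{markers of level $n+1$}. Each new sort carries function symbols
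$s,s^{-1}$ and a finite tuple $a=(a_l)_l$ of unary functions with values
in sorts of $L_n$. The theory $U_n'$ adds the axioms that $s$ is a
bijection without finite cycles and that $s^{-1}$ is its inverse.

A subset is \emph{closed} if it is closed under $s$, $s^{-1}$ and $a$,
and its field part is a relatively algebraically closed subfield
containing $F$. By (F1), submodels are closed, and the closure $\cl(X)$
does not change in extensions. The markers in $\cl(X)$ are values of
terms at elements of $X$. The field elements in $\cl(X)$ are algebraic
over such values.

A \emph{link} is a quantifier-free $L_n'$-formula $\theta(y,y')$, where
$y,y'$ have the same sorts and include a marker variable, such that for
some $d$ the following hold in all models of $U_n'$:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item $\theta(y,y)$ is false;
\item the graph defined by $\theta(y,y')\vee\theta(y',y)$ has degree at
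most $d$;
\item $\theta(y,y')$ implies $\cl(y)=\cl(y')$.
\end{enumerate}
For each $\theta$ in some set of links, the language $L_{n+1}$ adds
predicates $c_\theta(y)=i$ for $0\le i\le d$. The theory $U_{n+1}$ says
that they form a proper colouring of the graph in (L2). These colourings
have \emph{level $n+1$}.

The choice of sorts and links is arbitrary in this section; it will be
made in Section~\ref{sec:companion}. Let $(L,U)$ be one of the pairs
$(L_n,U_n)$, or their union. A \emph{skeleton} is a full field together
with marker sorts and the functions $s,s^{-1},a$, but without colourings.

\begin{lemma}\label{lem:patch}
Let $(B_i)$ be a family of closed subsets of a skeleton $N$. Suppose that
each $B_i$ is coloured as a closed subset of a model of $U$, and that
these colourings agree on intersections. Then they extend to an expansion
of $N$ to a model of $U$.
\end{lemma}

\begin{proof}
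We use induction on the level. Let $\theta$ be a link, and suppose that
the colourings of lower level are defined. By (L3), the tuples from $B_i$
form a union of connected components of the graph of $\theta$. So the
given colourings together form a proper partial colouring, and
Lemma~\ref{lem:colour} applies with the trivial group.
\end{proof}

In particular, $U$ is consistent.

\subsection{Realization}

Let $(N,\sigma)\models U_\sigma$, and let $E\subseteq N$ be closed with
$\sigma E=E$. A finite tuple $y$ has \emph{finite order} over $E$ if
$\cl(Ey)=\cl(E\sigma y)$, and $N$ is \emph{aperiodic} over $E$ if all
such tuples lie in $E$. If $\cl(Ey)=\cl(E\sigma^jy)$ with $j\ne0$, then
$(y,\dots,\sigma^{|j|-1}y)$ has finite order.

A pair $(\chi(z),\phi(x,z))$ of quantifier-free $L_\sigma$-formulas is
\emph{valid} for $U$ if the following holds. Whenever
$(M,\tau)\models U_\sigma$, $q\ne0$ and $(M,\tau^q)\models\chi(e^*)$,
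there is an aperiodic extension $(N^*,\tau)\models U_\sigma$ of
$(M,\tau)$ with $(N^*,\tau^q)\models\exists x\,\phi(x,e^*)$.

The next result is (A) from Section~\ref{sec:strategy}.

\begin{proposition}\label{prop:real}
Suppose that $N$ is aperiodic over $E$, and that
$N\models\exists x\,\phi(x,b)$, where $\phi$ is a quantifier-free
$L_\sigma$-formula and $b$ is in $E$. Then there are a tuple
$e\supseteq b$ from $E$ and a formula $\chi$ true of $e$ such that
$(\chi,\phi)$ is valid.
\end{proposition}

\begin{proof}
Call an element of $N$ \emph{old} if it lies in $E$ and \emph{new}
otherwise. A tuple is new if it has a new coordinate. The group
$\langle\sigma,s\rangle\cong\Z^2$ acts freely on the new markers: if
$\sigma^is^jm=m$, then either $i\ne0$ and $m$ is old, or $i=j=0$.

\emph{Step 1: finite data.} A \emph{datum} is a finite set
$D\subseteq N$ together with a finite set $\Sigma$ of true statements
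about elements of $D$, each of one of the following types:
\begin{enumerate}[label=(\alph*)]
\item a polynomial equation or inequation over $F$;
\item $d\ne d'$, $\ \sigma^jd=d'$, $\ sd=d'$, or $\ a_l(d)=d'$;
\item $c_\theta(v)=i$.
\end{enumerate}
By naming subterms, one sees that any true quantifier-free formula
follows from a datum which mentions only the colourings occurring in that
formula. Start with a datum implying $\phi(x,b)$ for some witness $x$.

Let $v,v'$ be new tuples, possibly equal, to which $\Sigma$ assigns
colours for the same link $\theta$. Call $i\in\Z$ \emph{critical} for
$v,v'$ in either of the following cases:
\begin{itemize}
\item some new marker in $\sigma^iv$ is in the $s$-orbit of a marker in
$v'$;
\item neither tuple contains a new marker, and
$\cl(E\sigma^iv)=\cl(Ev')$.
\end{itemize}
There are finitely many critical integers, by freeness in the first case
and by aperiodicity in the second. Enlarge the datum so that, for all
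such $v,v',i$, it decides whether $\sigma^iv$ equals $v'$ and whether
$\sigma^iv$ is adjacent to $v'$. This requires only colourings of lower
level than $c_\theta$. So a descending induction on the level achieves it
for all links at once. Finally, whenever $\Sigma$ contains $a_l(m)=d$ and
$a_l(m')=d'$ with $m$ new and $m'=\sigma^im$, add $\sigma^id=d'$.

\emph{Step 2: the formula $\chi$.} By Lemma~\ref{lem:structure}, applied
to $K_E\subseteq K_N$, the new field elements of $D$ are coordinates of a
mixing tuple $w$, say of step $n$. Consider the statements in $\Sigma$
which involve only field elements, at least one of them new. For some
$R\ge n$, their conjunction can be written as a formula $\delta$ in
$w_{[0,R]}$ and old parameters. Let $\chi$ be the conjunction of the
formula given by Lemma~\ref{lem:special} and of all statements in
$\Sigma$ involving only old elements. Let $e$ list its parameters,
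including $D\cap E$.

\emph{Step 3: the skeleton.} Suppose that
$(M,\tau^q)\models\chi(e^*)$. Take the field $L^*\supseteq K_M$ and the
tuple $w^*$ from Lemma~\ref{lem:special}. This defines $d^*$ for all old
elements and all field elements $d\in D$. For each
$\langle\sigma,s\rangle$-orbit of new markers which meets $D$, choose a
point $m$ in it, add to $M$ a free $\langle\tau,s\rangle$-orbit with a
point $m^*$, and put $(\sigma^is^jm)^*=\tau^{qi}s^jm^*$.

If $m$ is new and $\Sigma$ contains $a_l(m)=d$, put
$a_l(\tau^jm^*)=\tau^jd^*$ for all $j$. This is consistent, by the last
addition in Step~1. On each remaining $\tau$-orbit of added markers, give
$a_l$ an arbitrary value in $M$ at one point and extend equivariantly.

We obtain a skeleton $N^*$ with an automorphism $\tau$. The map
$d\mapsto d^*$ sends new elements outside $M$. It preserves the
statements of types (a) and (b) in $\Sigma$, with $\sigma$ read as
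$\tau^q$.

Suppose that $v,v'$ are tuples from $N^*$ with $\cl(Mv)=\cl(Mv')$. Then
\begin{equation}\label{eq:dich}
\begin{minipage}{0.85\textwidth}
either some added marker in $v$ is in the $s$-orbit of a marker in $v'$,
or neither tuple contains an added marker and their field coordinates are
interalgebraic over $K_M$.
\end{minipage}
\end{equation}
To see this, take an added marker of maximal level among the coordinates
of $v$ and $v'$. It lies in the closure of $M$ and the other tuple. Since
$a$ lowers the level, it lies in the $s$-orbit of a coordinate of that
tuple.

If $v$ has finite order over $M$, then \eqref{eq:dich} applies to
$\tau^jv$ and $v$ for every $j$. By freeness, the first alternative fails
for large $j$. Since $L^*/K_M$ is aperiodic, $v$ lies in $M$. Thus $N^*$
is aperiodic over $M$.

\emph{Step 4: the colourings.} By induction on the level, we define
$\tau$-invariant colourings of $N^*$ which extend those of $M$ and are
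such that $d\mapsto d^*$ preserves the statements of type (c). Fix a link
$\theta$. By (L3), the tuples from $M$ form a union of components of its
graph. They are already coloured, and $\chi$ takes care of the old
tuples. By (L1), (L3) and aperiodicity, no other tuple is adjacent to a
member of its own $\tau$-orbit.

For each new $v$ such that $\Sigma$ contains a statement about
$c_\theta(v)$, give the colour of $v$ to the $\tau$-orbit of $v^*$. In
view of Lemma~\ref{lem:colour}, it remains to check that this is a
well-defined proper partial colouring.

Suppose that $\tau^jv^*$ is equal or adjacent to $v'^*$. Then
\eqref{eq:dich} applies to these two tuples. In the first alternative,
$j=qi$ with $i$ critical, by the construction of the markers. In the
second, the tuples are not independent over $K_M$, so $j=qi$ with $|i|<n$
by Lemma~\ref{lem:special}(ii). By Lemma~\ref{lem:special}(i), the field
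coordinates of $\sigma^iv$ and $v'$ are then interalgebraic over $K_E$,
so $i$ is again critical.

The datum therefore decides equality and adjacency of $\sigma^iv$ and
$v'$, by means of statements already known to be preserved. So
$\sigma^iv$ is equal, respectively adjacent, to $v'$ in $N$. The colours
of $v$ and $v'$ are accordingly equal, respectively different, as
required.

Now $d\mapsto d^*$ preserves all of $\Sigma$, and hence
$(N^*,\tau^q)\models\phi(x^*,b^*)$.
\end{proof}

\subsection{The model completion}

\begin{proposition}\label{prop:T}
The theory $U=\bigcup_nU_n$ has a model companion $T$. Every isomorphism
between closed subsets of models of $T$ is elementary. Moreover, $T$ is
complete and simple, and it satisfies Theorem~\ref{thm:main}(i).
\end{proposition}

\begin{proof}
\emph{Existence.} Let $M\subseteq N$ be models of $U$, and let
$\phi(x,b)$ be a quantifier-free $L$-formula over $M$ with a solution in
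$N$. We claim that there is a quantifier-free formula $\chi$, true of
some $e\supseteq b$ from $M$, such that whenever $\chi(e^*)$ holds in a
model of $U$, the formula $\phi(x,b^*)$ has a solution in an extension of
that model.

This is the proof of Proposition~\ref{prop:real} with $\sigma$ omitted
and $E=M$. In Step~1, we make the datum decide equality and adjacency for
any two new tuples coloured for the same link. In Step~2, let $w$ list
the new field elements. The formula $\chi$ contains the statements about
old elements. It also says that the specialized locus of $w$ is
absolutely irreducible, and that its generic point satisfies the field
statements and has transcendental coordinates. In Step~3, we use a full
algebraic extension of the function field, given by (F2), and add one
$s$-orbit for each $s$-orbit of new markers meeting $D$. In Step~4, the
prescribed colours form a proper partial colouring by the choice of the
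datum, and Lemma~\ref{lem:colour} applies.

The resulting sentences $\forall z\,(\chi\to\exists x\,\phi)$ hold in all
existentially closed models of $U$. By the claim, any model of $U$
satisfying them is existentially closed. So $T$ exists.

\emph{Types.} Let $C$ be a common closed subset of two models of $U$.
Take a linearly disjoint composite of their fields over $K_C$, pass to a
full algebraic extension, and take the disjoint union of the markers over
$C$. By Lemma~\ref{lem:patch}, this gives an amalgam. Hence isomorphisms
between closed subsets of models of $T$ are elementary.

The closure of a tuple of field elements contains no markers, and so
carries no colours. Its type in $T$ is therefore determined by its type
in the field over $F$. This gives completeness and the second assertion
of Theorem~\ref{thm:main}(i). By (F2) and Lemma~\ref{lem:patch}, any
absolutely irreducible variety over the field sort acquires a point in an
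extension. So the field sort of a model of $T$ is PAC, and (F3) gives the
first assertion.

\emph{Simplicity.} Declare $A$ and $B$ independent over $C$ if
$\cl(AC)\cap\cl(BC)=\cl(C)$ and the field parts of $\cl(AC)$ and
$\cl(BC)$ are algebraically independent over that of $\cl(C)$. The
closure of a union of closed sets contains no further markers, and its
field part is algebraic over the composite. So invariance, symmetry,
transitivity, finite character and local character follow from the same
properties of disjointness and of algebraic independence. Extension
follows from the amalgam above.

By the Kim--Pillay theorem \cite[Theorem~4.2]{KP}, it remains to verify
the independence theorem over a model $M$. Let $A_1,A_2,B_1,B_2$ be
closed sets containing $M$, where $A_1\equiv_MA_2$ and each of the pairs
$(A_1,B_1)$, $(A_2,B_2)$, $(B_1,B_2)$ is independent over $M$. Apply the
independence theorem (F3) to the field parts, and take the markers
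disjoint over $M$. This gives a skeleton containing $\cl(B_1B_2)$ and a
copy $A$ of $A_1$ independent from it, in which $\cl(AB_i)$ is isomorphic
over $B_i$ to the skeleton of $\cl(A_iB_i)$. Transport the colourings
along these isomorphisms. The sets $\cl(AB_1)$, $\cl(AB_2)$,
$\cl(B_1B_2)$ meet pairwise in $A$, $B_1$, $B_2$, where the colourings
agree. Lemma~\ref{lem:patch} and the description of types finish the
proof.
\end{proof}

\section{The model companion}\label{sec:companion}

We now choose the sorts and links, together with auxiliary
$L_{n,\sigma}$-theories $S_n$. For a formula $\phi$ and $q\ne0$, let
$\phi^{(q)}$ be obtained from $\phi$ by replacing $\sigma$ with
$\sigma^q$. Once $U_n$ is defined, let $\Mix_n$ consist of the sentences
\[
\forall z\,\bigl(\chi^{(q)}(z)\to\exists x\,\phi^{(q)}(x,z)\bigr),
\]
where $q\ne0$ and $(\chi,\phi)$ is valid for $U_n$. They hold in every
existentially closed model of $(U_n)_\sigma$.

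Put $S_0=(U_0)_\sigma\cup\Mix_0$. Given $L_n$, $U_n$ and $S_n$, proceed
as follows.
\begin{itemize}
\item For every $L_{n,\sigma}$-formula $\phi(z)$, the language $L_n'$ has
a marker sort $P_\phi$, on which $a$ takes values in the sorts of $z$.
\item The theory $S_n'$ consists of $S_n$, $(U_n')_\sigma$ and the axioms
\begin{equation}\label{eq:marker}
\forall z\,\Bigl(\phi^{(q)}(z)\leftrightarrow
\exists m\in P_\phi\,\bigl(\sigma^qm=sm\wedge a(m)=z\bigr)\Bigr)
\qquad(q\ne0).
\end{equation}
\item The language $L_{n+1}$ has a colouring for each link $\theta$ of
$L_n'$ such that $S_n'\vdash\neg\exists y\,\theta(y,\sigma y)$.
\item Finally, $S_{n+1}=S_n'\cup(U_{n+1})_\sigma\cup\Mix_{n+1}$.
\end{itemize}
Every axiom is included together with all its powers. Hence
\begin{equation}\label{eq:powers}
(M,\sigma)\models S_n'\quad\Longrightarrow\quad(M,\sigma^q)\models S_n'
\qquad\text{for all }q\ne0.
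\end{equation}
If $m\in P_\phi$ and $\sigma^qm=sm$ with $q\ne0$, we say that $m$
\emph{asserts} $\phi^{(q)}(a(m))$.

\begin{proposition}\label{prop:embed}
Every model of $(U_n)_\sigma$ embeds into a model of $S_n$.
\end{proposition}

\begin{proof}
For $n=0$, take an existentially closed extension. Assume the result for
$n$, let $(A,\sigma)\models(U_{n+1})_\sigma$, and let $A_n$ be the
$L_n$-reduct of $A$. The first claim is (B) from
Section~\ref{sec:strategy}.

\begin{claim}\label{cl:one}
The structure $(A_n,\sigma)$ embeds into a model $(M,\sigma)$ of $S_n$ in
which all assertions of the markers of level $n+1$ of $A$ are true.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:one}]
Suppose not. By compactness, there are markers $m_1,\dots,m_r$ with
$\sigma^{q_i}m_i=sm_i$ and $q_i\ne0$, and a quantifier-free
$L_{n,\sigma}$-formula $\delta(x,z)$, such that
\begin{equation}\label{eq:contra}
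A_n\models\exists x\,\delta(x,b),\qquad
S_n\vdash\pi(z)\to\neg\exists x\,\delta(x,z).
\end{equation}
Here $b=(a(m_1),\dots,a(m_r))$, and $\pi(b)$ is the conjunction of the
assertions of the $m_i$. By the induction hypothesis, $r\ge1$.

Let $B$ be the closure of the $\sigma$-orbit of $b$, and let $E$ be the
union of all tuples from $A_n$ of finite order over $B$. Tuples of finite
order are closed under concatenation, under $\sigma^{\pm1}$, and under
adjoining elements of their closure over $B$. So $E$ is closed and
invariant. If $v$ has finite order over $E$, then $(y,v)$ has finite
order over $B$ for a suitable tuple $y$ from $E$. Hence $A_n$ is
aperiodic over $E$.

By Proposition~\ref{prop:real}, there are a tuple $e$ from $E$ and a true
quantifier-free formula $\chi(b,e)$ such that $(\chi,\delta)$ is valid
for $U_n$. We may assume that $e$ has finite order over $B$. Since $S_n$
contains $\Mix_n$, \eqref{eq:contra} gives
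\begin{equation}\label{eq:contra2}
S_n\vdash\neg\bigl(\pi(z)\wedge\chi(z,z')\bigr).
\end{equation}

Let $\bar m$ list the markers $\sigma^jm_i$ with $0\le j<|q_i|$. Then
$\cl(\bar m)=\cl(\sigma\bar m)$, and this set contains $B$. So
$y_0=(\bar m,e)$ satisfies $\cl(y_0)=\cl(\sigma y_0)$ in $A$. Let $y$
consist of the blocks $\sigma^jy_0$ with $|j|\le R$, where $R$ is large.
There is a quantifier-free $L_n'$-formula $\theta(y,y')$, true of
$(y,\sigma y)$, which says the following.
\begin{itemize}
\item For $-R\le j<R$, the $j$-th block of $y'$ is the $(j+1)$-th block
of $y$.
\item Each coordinate of $y'$ is a specified term in $y$, or a root of a
specified nonzero polynomial whose coefficients are terms in $y$. The
same holds with $y$ and $y'$ interchanged.
\item The conditions $\sigma^{q_i}m_i=sm_i$ and
$\chi(a(m_1),\dots,a(m_r),e)$ hold, with the shifts by $\sigma$ replaced
by the corresponding blocks.
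\end{itemize}
The second condition gives (L2) and (L3). If $\theta(y,y)$ held, all
blocks would be equal and $m_1$ would be fixed by $s$. So $\theta$ is a
link.

In a model of $S_n'$, a solution of $\theta(y,\sigma y)$ would satisfy
$\chi$, and it would satisfy $\pi$ by \eqref{eq:marker}. This is excluded
by \eqref{eq:contra2}. Hence $L_{n+1}$ contains the colouring $c_\theta$.
But in $A$ the tuples $y$ and $\sigma y$ are adjacent and have the same
colour, a contradiction.
\end{proof}

The second claim is (C).

\begin{claim}\label{cl:two}
The structure $(M,\sigma)$ expands to a model of
$S_n'\cup(U_{n+1})_\sigma$ extending $(A,\sigma)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
Add to $M$ the markers of level $n+1$ of $A$. For each $\phi$, $q\ne0$
and $b$ with $M\models\phi^{(q)}(b)$, add also new markers
$m_j\in P_\phi$, $j\in\Z$, with
\[
\sigma m_j=m_{j+1},\qquad sm_j=m_{j+q},\qquad a(m_j)=\sigma^jb.
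\]
All assertions are true and every true formula is asserted. So the
resulting structure is a model of $S_n'$.

Let $c_\theta$ be a colouring of level $n+1$. By (L1), \eqref{eq:powers}
and the choice of links, $\theta(y,\sigma^qy)$ has no solution for any
$q\in\Z$. The colouring of $A$ is an invariant proper partial colouring,
and Lemma~\ref{lem:colour} extends it.
\end{proof}

Using the two claims, build a chain of models of $(U_{n+1})_\sigma$ above
$A$ whose terms are alternately models of $S_n'$ and existentially
closed. The union satisfies the inductive theory
$(U_{n+1})_\sigma\cup\Mix_{n+1}$. Markers persist in extensions. So, by
\eqref{eq:marker}, the $L_{n,\sigma}$-reducts of the models of $S_n'$ in
the chain form an elementary chain. Hence the union satisfies $S_n$ and
\eqref{eq:marker}, and it is a model of $S_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
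Let $U=\bigcup_nU_n$ and $S=\bigcup_nS_n$, and let $T$ be given by
Proposition~\ref{prop:T}. It remains to show that $S$ is a model
companion of $T_\sigma$.

Each formula belongs to some $L_{n,\sigma}$, so by \eqref{eq:marker} it
is equivalent modulo $S$ to an existential formula. Thus $S$ is
model-complete. By Proposition~\ref{prop:embed} and compactness, every
model of $U_\sigma$, and in particular every model of $T_\sigma$, embeds
into a model of $S$.

Conversely, let $(M,\sigma)\models S$, and embed $M$ into a model $N$ of
$T$. The set $M$ is closed in $N$, so $\sigma$ is a partial elementary
map of $N$ by Proposition~\ref{prop:T}. It extends to an automorphism of
an elementary extension of $N$, which gives a model of $T_\sigma$
containing $(M,\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wild}]
Let $(K,\sigma)$ be a full difference field. By the definition of a valid
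pair, a chain of aperiodic extensions leads to a model of $S_0$. Fixed
elements have finite order, so this model has the same fixed field as
$(K,\sigma)$.

The proof of Claim~\ref{cl:two} expands any model of $S_n$ to a model of
$S_n'\cup(U_{n+1})_\sigma$. Here no markers are given in advance, and we
add a free $\langle\sigma,s\rangle$-orbit to each new sort to make it
nonempty. By Proposition~\ref{prop:embed}, this expansion embeds into a
model of $S_{n+1}$. By \eqref{eq:marker}, the embedding is elementary for
$L_{n,\sigma}$. Induction and compactness now show that every model of
$S_0$ embeds elementarily into the field sort of a model of $S$. This
proves the first assertion.

For the second, let $F=\Q^{\alg}$ and let $K$ be the field of Puiseux
series in $X$ over $F$. Put $\sigma(X^{1/n})=\zeta_nX^{1/n}$, where
$(\zeta_n)$ is a compatible system of primitive roots of unity. The fixed
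field is $F((X))$. Its valuation ring consists of the $y$ such that
$1+Xy^2$ is a square, so its theory has the strict order property.
\end{proof}

\begin{remark}
We record the limits of the argument.
\begin{enumerate}
\item Theorem~\ref{thm:main}(i) concerns definability without parameters.
Markers used as parameters do define new subsets of the field. Also, $T$
is not supersimple, since one marker can have infinitely many independent
labels $a(s^jm)$.
\item We do not know whether a completion of $\ACFA$ has an expansion
with a generic automorphism. The missing ingredient is an analogue of
Lemmas~\ref{lem:structure} and~\ref{lem:special}, whose proofs use the
finiteness of transcendence degrees.
\end{enumerate}
\end{remark}

\section{Failure of amalgamation}\label{sec:papa}

In this section $F$ and $\ell$ are as in Theorem~\ref{thm:papa}. We fix
$c\in F^\times\setminus(F^\times)^\ell$ and a primitive $\ell$-th root of
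unity $\omega\in F$. We shall find an equation which has at most one
solution in any extension, but can be solved in two different ways.

\begin{lemma}\label{lem:unique}
In a full difference field $(K,\sigma)$, an equation $\sigma x=cx+v$ has
at most one solution.
\end{lemma}

\begin{proof}
Otherwise $\sigma y=cy$ for some $y\ne0$. Since $K$ is full, Kummer
theory gives $y=fz^\ell$ with $f\in F$ and $z\in K$. Then
$c=(\sigma z/z)^\ell$, which is impossible because $K/F$ is regular.
\end{proof}

\begin{lemma}\label{lem:base}
There are a full PAC difference field $(M,\sigma)$ and $v\in M$ such that
the bijection $\pi(\beta)=c^{-1}(\bar\sigma\beta-v)$ of $M^{\alg}$ has no
periodic point.
\end{lemma}

\begin{proof}
Let $(v_i)_{i\in\Z}$ be algebraically independent over $F$, and put
$\sigma v_i=v_{i+1}$ and $v=v_0$. By Lemma~\ref{lem:full}, $F(v_\Z)$ has
a full algebraic difference field extension $K$. Let $M$ be an aperiodic
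full PAC extension of $K$, given by Corollary~\ref{cor:pac}. If
$\pi^n(\beta)=\beta$ with $n\ge1$, then
\begin{equation}\label{eq:periodic}
\bar\sigma^n\beta=c^n\beta+\sum_{0\le i<n}c^{n-1-i}v_i.
\end{equation}
The conjugates of $\beta$ over $M$ satisfy the same equation. So the
coefficients of its minimal polynomial belong to a tuple of finite order
over $K$, and $\beta\in K^{\alg}$.

Let $I\subseteq\Z$ be the least set with $\beta\in F(v_I)^{\alg}$. It is
finite, and it is nonempty by \eqref{eq:periodic}. The same equation
gives $I+n\subseteq I\cup[0,n-1]$ and $I\subseteq(I+n)\cup[0,n-1]$. The
first inclusion forces $\max I<0$ and the second forces $\min I\ge0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:papa}]
Take $M$, $v$ and $\pi$ from Lemma~\ref{lem:base}. Let $x$ be
transcendental over $M$, and extend $\bar\sigma$ to an automorphism $t$
of $M(x)^{\alg}$ with $t(x)=cx+v$. Put $G=\Gal(M^{\alg}(x))$.

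We have $t(x-\beta)=c(x-\pi(\beta))$. So if $g\in G$ is an inertia
element above $\beta\in M^{\alg}$, then $t^jgt^{-j}$ is an inertia
element above $\pi^j(\beta)$. These points are pairwise distinct, and a
finite extension has only finitely many branch points. Hence
$t^jgt^{-j}\to1$ as $j\to\pm\infty$. In characteristic zero the affine
line has no nontrivial connected \'etale cover, so such inertia elements
generate a dense subgroup of $G$. By Lemma~\ref{lem:lift}(i), the
centralizer $H$ of $t$ in $\Gal(M(x))$ maps onto $\Gamma$.

Choose an inertia element $g$ above $0$ which multiplies $x^{1/\ell}$ by
$\omega$. For $j\ne0$, the element $t^jgt^{-j}$ fixes $x^{1/\ell}$,
because $\pi^j(0)\ne0$. So Lemma~\ref{lem:lang}(ii) gives
$\eta\in H\cap G$ which multiplies $x^{1/\ell}$ by $\omega$.

For $\lambda\in\{1,c\}$, fix an $\ell$-th root $\xi_\lambda$ of
$x/\lambda$. Any element of $H$ can be corrected by a power of $\eta$ so
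as to fix $\xi_\lambda$, without changing its image in $\Gamma$. By
Lemma~\ref{lem:lift}(ii) and Corollary~\ref{cor:pac}, there is a full PAC
difference field $M_\lambda\supseteq M$ in which $\sigma x=cx+v$ and
$x/\lambda$ is an $\ell$-th power. By (F3) and the same cited theorem,
$F\preccurlyeq M\preccurlyeq M_\lambda$.

An amalgam of $M_1$ and $M_c$ over $M$ is an elementary extension of $F$,
hence is full, and its automorphism fixes $F$. By Lemma~\ref{lem:unique},
the two copies of $x$ coincide in it. Then $x$ and $x/c$ are both nonzero
$\ell$-th powers, and so $c$ is an $\ell$-th power. This is a
contradiction. For a pseudofinite field of characteristic zero, the
hypotheses hold with $\ell=2$.
\end{proof}

\end{document}
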